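\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QL}{\mathbb Q_{\Lambda_0}}
\newcommand{\hQ}{\widehat{\mathbb Q}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\begin{center}
{\Large\bf On equicontinuity and extreme value theory\\[1mm]
for multivariate affine stochastic recursions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent\textbf{Abstract}

\noindent Let $X_n=A_nX_{n-1}+B_n$ be an affine recursion on $\mathbb R^d$ which satisfies the contraction-expansion condition of Guivarc'h and Le Page. We give a short proof of their theorem that the space-time process of large values converges to a Poisson cluster process, with extremal index in $]0,1[$. The proof shows that the Laplace functional, as a function of the starting time, asymptotically solves a scalar linear differential equation. It uses the known tail of the stationary law and the almost sure convergence of $\sum|A_n\cdots A_1|$. It needs no spectral gap, mixing condition, anticlustering condition or decomposition into blocks. Fr\'echet's law, the exponential law for hitting times and convergence to stable laws follow.

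\section{Introduction}

Let $(A_n,B_n)_{n\ge1}$ be independent random elements of the affine group of $V=\mathbb R^d$, with common law $\lambda$. We study the Markov chain
$$X_n=A_nX_{n-1}+B_n .$$
We write $\PP_\nu$ when $X_0$ has law $\nu$, and $X_n^x$ for the chain started at $x$. With $S_0=\mathrm{Id}$ and $S_n=A_n\cdots A_1$, we have $X_n^x=S_nx+X_n^0$. Under the condition (c-e) recalled in Section 2, the chain has a unique stationary law $\rho$, and $\rho\{|x|>r\}\sim\alpha^{-1}c\,r^{-\alpha}$ for some $\alpha,c>0$. This was shown in \cite{GLtail}, following Kesten \cite{K}. The largest of $|X_1|,\dots,|X_n|$ is then of order $u_n=(\alpha^{-1}cn)^{1/\alpha}$.

The main theorem of Guivarc'h and Le Page \cite[Theorem 4.1]{GL} describes all the values of this order. It says that the point process
$$N_n=\sum_{k=1}^n\varepsilon_{(k/n,\;X_k/u_n)}$$
on $[0,1]\times(V\setminus\{0\})$ converges weakly, where $\varepsilon_z$ is the Dirac mass at $z$. In the limit, independent clusters arrive at Poisson times, and each cluster is an excursion of the linear random walk $S_jv$. Our purpose is to prove this theorem directly.

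The case $d=1$ with positive coefficients goes back to de Haan, Resnick, Rootz\'en and de Vries \cite{HRRV}; see also the book \cite{BDM}. The proof in \cite{GL} follows the general scheme of \cite{DH,BS,BKS}. One cuts the trajectory into long blocks, shows that the blocks are almost independent (mixing), and shows that the large values in one block are close in time (anticlustering). In \cite{GL} mixing comes from a spectral gap on weighted H\"older spaces and from uniform bounds for products of perturbed operators. Conditions of these two kinds can also be checked by coupling, as Matsui, Mikosch and Wintenberger \cite{MMW} do for sums and maxima. This avoids operator theory but keeps the block scheme. For chains which regenerate one can use cycles instead of blocks \cite{RZ}, but (c-e) allows finitely supported $\lambda$, for which Harris recurrence fails.

The argument given here is as follows. Fix a Lipschitz test function $f$, and let $L(t)$ be the Laplace functional at $f$ of the points of $N_n$ which come after time $t$. Decreasing $t$ by $1/n$ adds one point, and this point counts only if it is large. From a large point the chain follows the linear walk until it is small compared with $u_n$. From then on it can be replaced by a stationary chain \emph{for all the remaining time}, because the distances between two trajectories are summable. So the change in $L$ is asymptotically proportional to $L$:
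$$L'(t)=\Psi(f(t,\cdot))\,L(t)+o(1),\qquad L(1)=1,$$
where $\Psi$ is an explicit functional of the linear walk. Integrating this equation gives the limit of $N_n$.

Several ingredients have earlier sources. The inequality $|X_j^x-X_j^y|\le|S_j||x-y|$ is also the starting point of the operator estimates in \cite{GL}. Differences of transforms over consecutive lengths are used, inside a block, by Bartkiewicz, Jakubowski, Mikosch and Wintenberger \cite{BJMW} and by Balan and Louhichi \cite{BL}, following earlier work of Jakubowski. Our one-step identity is a Laplace functional form of the relation between hitting and return times of Haydn, Lacroix and Vaienti \cite{HLV}. Zweim\"uller \cite{Z} derives Poisson limits from that relation, and among the methods known to us his is the closest in spirit. The description of the cluster by its first exceedance is due to Basrak and Segers \cite{BS}, and we obtain it by the usual mass transport argument of Palm theory, as in \cite{PS,P}. The contribution of this note is to close the one-step identity by an equicontinuity bound at scale $u_n$, which replaces both mixing and anticlustering.

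Section 2 recalls the tail of $\rho$ and constructs the cluster process. Section 3 contains the two lemmas of the proof. Section 4 states and proves the theorem and its corollaries. Section 5, which is not needed for the theorem, applies the same lemmas to stable laws. No result proved in \cite{GL} is used.

\section{The tail measure and the cluster process}

\subsection{\sl The tail of the stationary measure}

Put $\gamma(g)=\max(|g|,|g^{-1}|)$ and assume $\E\log\gamma(A_1)<\infty$. Let $T$ be the closed semigroup generated by the support of the law of $A_1$. Condition (c-e), assumed throughout, consists of the following.
\begin{enumerate}
\item No point of $V$ is fixed by the whole support of $\lambda$.
\item $\lim_n(\E|S_n|^\alpha)^{1/n}=1$ for some $\alpha>0$.
\item $\E(|A_1|^\alpha\gamma(A_1)^\epsilon+|B_1|^{\alpha+\epsilon})<\infty$ for some $\epsilon>0$.
\item If $d>1$, then $T$ preserves no finite union of nonzero proper subspaces, and contains an element with a unique, simple, dominant eigenvalue. If $d=1$, then $T$ lies in no group $\{\pm a^n:n\in\Z\}$.
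\end{enumerate}
Let $Q$ be the transition kernel of the linear walk $S_jv$ on $V\setminus\{0\}$. Write $U_r=\{|v|\le r\}$ and $U'_r=\{|v|>r\}$. We quote one result on affine recursions. It concerns only the marginal law $\rho$, it defines the objects in the statement of the main theorem, and it is also taken as known in \cite[Section 2.1]{GL}.

\begin{thm}[{\cite[Theorems A and C]{GLtail}}]\label{tail}
Under {\rm(c-e)}, $\E|S_n|^s$ decays exponentially for $0<s<\alpha$, and there is a unique stationary law $\rho$. There are $c>0$ and a probability $\sigma$ on the unit sphere such that $\Lambda=c\,\sigma\otimes r^{-\alpha-1}dr$, in polar coordinates, is $Q$-invariant and
$$\lim_{r\to\infty}r^\alpha\int\varphi(x/r)\,d\rho(x)=\Lambda(\varphi)$$
for every bounded Borel $\varphi$ which vanishes near $0$ and is $\Lambda$-a.e.\ continuous.
\end{thm}

Set $\Lambda_0=\alpha c^{-1}\Lambda$, so that $\Lambda_0(U'_r)=r^{-\alpha}$. From now on $(u_n)$ is any positive sequence with $u_n^\alpha\sim\alpha^{-1}cn$, and $\rho_n$ is the image of $\rho$ under $x\mapsto x/u_n$. Theorem \ref{tail} gives
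\begin{gather}
R:=\sum_{j\ge0}|S_j|<\infty\quad\text{a.s.},\label{sum}\\
n\rho_n\to\Lambda_0\quad\text{weakly, as finite measures on $U'_\delta$, for each }\delta>0.\label{rv}
\end{gather}
For \eqref{sum}, note that $\E R^s\le\sum_j\E|S_j|^s<\infty$ if $0<s<\min(1,\alpha)$.

\subsection{\sl Excursions of the linear walk}

Let $\QL$ be the path measure of $(Y_j)_{j\ge0}=(S_jv)_{j\ge0}$ when $v$ is distributed according to $\Lambda_0$, and let $\E_{\Lambda_0}$ be the corresponding integral. Let $\pi_v^\omega=\sum_{j\ge0}\varepsilon_{S_j(\omega)v}$ be the occupation measure. For a bounded Borel $\varphi\ge0$ which vanishes on some $U_\delta$, define
\begin{equation}\label{Psi}
\Psi(\varphi)=\E_{\Lambda_0}\big[(e^{\varphi(v)}-1)e^{-\pi_v^\omega(\varphi)}\big]
=\int(1-e^{-\varphi(v)})\,\E\,e^{-\sum_{j\ge1}\varphi(S_jv)}\,d\Lambda_0(v).
\end{equation}
Thus $0\le\Psi(\varphi)\le\delta^{-\alpha}$. The capacity of a Borel set $E$ bounded away from $0$, and the extremal index, are
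$$\capa(E)=\QL\{Y_0\in E,\ Y_j\notin E\text{ for all }j\ge1\},\qquad\theta=\capa(U'_1).$$

Since $\Lambda_0$ is $Q$-invariant, disintegration gives a Markov kernel $Q^*$ with $\Lambda_0(dv)Q(v,dv')=\Lambda_0(dv')Q^*(v',dv)$. Distribute $Y_0$ according to $\Lambda_0$, then run $Q$ forwards and, independently, $Q^*$ backwards. This defines a $\sigma$-finite measure $\hQ$ on paths $(Y_j)_{j\in\Z}$, under which $(Y_{k+j})_{j\ge0}$ has distribution $\QL$ for every $k\in\Z$. So $\hQ$ is the unique extension of $\QL$ invariant under the shift $\tau$. It is denoted $\hQ_{\Lambda_0}$ in \cite{GL}. Let
$$F=\{|Y_0|>1,\ |Y_j|\le1\text{ for all }j<0\},$$
and let $Z=(Z_j)_{j\in\Z}$ have law $\hQ(\,\cdot\mid F)$, which makes sense by a) below. The \emph{cluster process} is $C=\sum_j\varepsilon_{Z_j}$. This is the law specified in \cite[Section 2.4]{GL}.

\begin{prop}\label{cluster}
a) We have $\hQ(F)=\theta\in\,]0,1[$, and $Z_j\to0$ a.s.\ as $|j|\to\infty$. Also $\capa(E)>0$ whenever $\Lambda_0(E)>0$.

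\noindent b) If $\varphi\ge0$ is bounded, Borel and vanishes on $U_\delta$, then
$$\Psi(\varphi)=\theta\delta^{-\alpha}\,\E\big(1-e^{-\sum_{j\in\Z}\varphi(\delta Z_j)}\big).$$
\end{prop}

\begin{proof}
For a measurable function $\psi\ge0$ of the path, put $\widetilde\psi=\sum_{k\in\Z}\psi\circ\tau^k$. Shift invariance, applied term by term, gives for $\phi,\psi\ge0$
\begin{equation}\label{mt}
\hQ(\phi\,\widetilde\psi)=\hQ(\widetilde\phi\,\psi).
\end{equation}

a) Let $I=\{j\in\Z:Y_j\in E\}$ and $D=\{\max I=0\}$, so that $\hQ(D)=\capa(E)$. By \eqref{sum}, $I$ is a.e.\ bounded above. Hence the shifts of $D$ partition $\{I\ne\emptyset\}$ up to a null set. Taking $\phi=1_D$ and $\psi=1_{\{0\in I\}}$ in \eqref{mt}, we get
$$\hQ(1_D\,\#I)=\Lambda_0(E)<\infty .$$
So $\capa(E)>0$ if $\Lambda_0(E)>0$, and in particular $\theta>0$. Moreover $I$ is finite a.e.\ on $D$, hence a.e.\ on each shift of $D$, hence a.e. As $E$ can be any $U'_\delta$, we have $Y_j\to0$ a.e.\ as $|j|\to\infty$.

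Now take $E=U'_1$. Then $F=\{\min I=0\}$, and the shifts of $F$ also partition $\{I\neq\emptyset\}$ up to a null set. So \eqref{mt} gives
\begin{equation}\label{first}
\hQ(\psi)=\hQ(1_F\,\widetilde\psi)\qquad\text{if $\psi$ vanishes outside }\{|Y_0|>1\}.
\end{equation}
With $\psi=1_D$ this reads $\theta=\hQ(F)$. Since $|A_1v|>1$ as soon as $|v|>|A_1^{-1}|$,
$$1-\theta\ge\QL\{|Y_0|>1,\ |Y_1|>1\}\ge\E\min(1,|A_1^{-1}|^{-\alpha})>0 .$$

b) By homogeneity $\Psi(\varphi)=\delta^{-\alpha}\Psi(\varphi(\delta\,\cdot))$, so we may assume $\delta=1$. Apply \eqref{first} to
$$\psi=e^{-\sum_{j\ge1}\varphi(Y_j)}-e^{-\sum_{j\ge0}\varphi(Y_j)}.$$
Here $\hQ(\psi)=\Psi(\varphi)$, and the sum $\widetilde\psi$ telescopes to $1-e^{-\sum_{j\in\Z}\varphi(Y_j)}$.
\end{proof}

\section{An equicontinuity property and a differential equation}

\subsection{\sl Equicontinuity and factorization}

Fix a function $f$ on $[0,1]\times V$ which is Lipschitz with constant $K$ and satisfies $\operatorname{Re}f\ge0$ and $f(t,0)=0$. Complex values will occur only in Section 5. Write $f_t=f(t,\cdot)$. For $0\le k\le n$ define
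$$g_{n,k}(v)=\E\exp\Big(-\sum_{j=1}^{n-k}f\Big(\frac{k+j}n,\;S_jv+\frac{X_j^0}{u_n}\Big)\Big),\qquad L_{n,k}=\int g_{n,k}\,d\rho_n .$$
Thus $g_{n,k}(v)$ is the Laplace functional of the points of $N_n$ after time $k/n$, given $X_k=u_nv$. In particular $L_{n,0}=\E_\rho e^{-N_n(f)}$ and $L_{n,n}=1$. The Markov property and the stationarity of $\rho$ give the one-step identity
\begin{equation}\label{step}
L_{n,k-1}=\int e^{-f_{k/n}}\,g_{n,k}\,d\rho_n\qquad(1\le k\le n).
\end{equation}
The analogue of $g_{n,k}$ for the linear walk is
$$h_t(v)=\E\exp\Big(-\sum_{j\ge1}f_t(S_jv)\Big),$$
where the series converges absolutely by \eqref{sum}. All these quantities have modulus at most $1$. Put
$$w(r)=\E\min(2,KRr),\qquad\eta_n=\int w(|v|)\,d\rho_n(v).$$
The function $w$ is bounded, nondecreasing and subadditive. By \eqref{sum} and dominated convergence, it is continuous with $w(0)=0$, and $\eta_n\to0$.

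We have $|e^{-a}-e^{-b}|\le\min(2,|a-b|)$ when $a,b$ have nonnegative real parts. Replacing $v$ by $v'$ changes the exponent in $g_{n,k}$ or $h_t$ by at most $KR|v-v'|$, however many terms it has. Therefore
\begin{equation}\label{equi}
|g_{n,k}(v)-g_{n,k}(v')|\le w(|v-v'|),\qquad|h_t(v)-h_t(v')|\le w(|v-v'|).
\end{equation}
Likewise $|1-e^{-f_t(v)}|\le w(|v|)$, since $R\ge1$. Integrating \eqref{equi} in $v'$ against $\rho_n$, and using \eqref{step}, we obtain
\begin{equation}\label{close}
|g_{n,k}(v)-L_{n,k}|\le w(|v|)+\eta_n,\qquad|L_{n,k}-L_{n,k-1}|\le\eta_n .
\end{equation}

\begin{lem}\label{factor}
If $n\to\infty$ and $k/n\to t<1$, then $g_{n,k}-L_{n,k}h_t\to0$ uniformly on compact subsets of $V$.
\end{lem}

\begin{proof}
By \eqref{equi} it suffices to prove convergence at a fixed $v$. Fix $m\ge1$ and put $y_j=S_jv+X_j^0/u_n$. For large $n$ we have $k+m\le n$, and the Markov property at time $m$ gives
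$$g_{n,k}(v)=\E\Big[e^{-\sum_{j=1}^mf((k+j)/n,\;y_j)}\,g_{n,k+m}(y_m)\Big].$$
By \eqref{close}, $|g_{n,k+m}(y_m)-L_{n,k}|\le w(|y_m|)+(m+1)\eta_n$. As $n\to\infty$, each $y_j$ tends to $S_jv$. So by bounded convergence
$$\limsup_{n\to\infty}\Big|g_{n,k}(v)-L_{n,k}\,\E\,e^{-\sum_{j=1}^mf_t(S_jv)}\Big|\le\E\,w(|S_mv|).$$
As $m\to\infty$, the expectation on the left tends to $h_t(v)$ and the right side tends to $0$, by \eqref{sum}.
\end{proof}

\subsection{\sl Integration in time}

\begin{lem}\label{ode}
Let $b$ be a bounded Borel function on $[0,1]$. Let $M_{n,k}$, $0\le k\le n$, be complex numbers such that $M_{n,n}=1$ and $n(M_{n,k}-M_{n,k-1})$ is bounded in $n,k$. Suppose that for each $t\in\,]0,1[$, with $k=\lceil nt\rceil$,
$$n(M_{n,k}-M_{n,k-1})-b(t)M_{n,k}\to0 .$$
Then $M_{n,0}\to\exp(-\int_0^1b(t)\,dt)$.
\end{lem}

\begin{proof}
Let $\ell_n$ be the piecewise affine interpolation of $\ell_n(k/n)=M_{n,k}$. The hypotheses imply that $\ell_n'-b\,\ell_n$ is uniformly bounded and tends to $0$ a.e. With $J(t)=\int_t^1b(s)\,ds$,
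$$1-M_{n,0}\,e^{J(0)}=\int_0^1(\ell_ne^J)'\,dt=\int_0^1(\ell_n'-b\,\ell_n)\,e^J\,dt\longrightarrow0 .$$
\end{proof}

\section{Limits of the exceedance processes}

\subsection{\sl Statements}

Let $(T_i^\delta)$ be the points of a Poisson process on $[0,1]$ with intensity $\theta\delta^{-\alpha}$. Let $(Z_{ij})_{j\in\Z}$, $i\ge1$, be independent copies of $Z$, independent of this process. Recall that $0<\theta<1$ by Proposition \ref{cluster}.

\begin{thm}\label{main}
Assume {\rm(c-e)}, and let $X_0$ have any law $\nu$.

\noindent a) Let $f\ge0$ be a bounded Borel function on $[0,1]\times V$ which vanishes on $[0,1]\times U_\delta$ for some $\delta>0$ and is $dt\otimes\Lambda_0$-a.e.\ continuous. Then
\begin{align*}
-\lim_{n\to\infty}\log\E_\nu e^{-N_n(f)}
&=\int_0^1\E_{\Lambda_0}\big[(e^{f_t(v)}-1)e^{-\pi_v^\omega(f_t)}\big]\,dt\\
&=\theta\delta^{-\alpha}\int_0^1\E\big(1-e^{-\sum_{j\in\Z}f(t,\delta Z_j)}\big)\,dt .
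\end{align*}
b) The sequence $N_n$ converges weakly to a point process $N$ on $[0,1]\times(V\setminus\{0\})$. For continuous compactly supported $f\ge0$, the expressions in a) equal $-\log\E e^{-N(f)}$. For each $\delta>0$, the restriction of $N$ to $[0,1]\times U'_\delta$ has the law of
$$\sum_i\sum_{j\in\Z}\varepsilon_{(T_i^\delta,\;\delta Z_{ij})}\,1_{\{|Z_{ij}|>1\}} .$$
\end{thm}

Part b) with $\nu=\rho$ is Theorem 4.1 of \cite{GL}. The larger class of test functions in a) gives the following consequences by substitution. They also hold for any initial law. Put $\zeta_k=\QL\{|v|>1,\ \pi_v^\omega(U'_1)=k\}$.

\begin{cor}\label{proj}
The process $\sum_{k=1}^n\varepsilon_{X_k/u_n}$ converges weakly to the point process on $V\setminus\{0\}$ with Laplace functional $e^{-\Psi}$. The process $\sum_{k=1}^n\varepsilon_{k/n}1_{\{|X_k|>u_n\}}$ converges weakly to the compound Poisson process on $[0,1]$ with intensity $\theta$ and cluster probabilities $\theta^{-1}(\zeta_k-\zeta_{k+1})$, $k\ge1$.
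\end{cor}

\begin{cor}\label{frechet}
For $r>0$,
$$\lim_{n\to\infty}\PP_\nu\Big\{\max_{1\le k\le n}|X_k|\le ru_n\Big\}=\exp(-\theta r^{-\alpha}).$$
Let $E$ be a Borel set bounded away from $0$, with $\Lambda_0(E)>0$ and $\Lambda_0(\partial E)=0$. Let $H_r=\inf\{k\ge1:X_k\in rE\}$. As $r\to\infty$, $r^{-\alpha}H_r$ converges in law to the exponential law with parameter $\alpha^{-1}c\,\capa(E)>0$.
\end{cor}

With the notation $\theta(E)=\capa(E)/\Lambda_0(E)$ of \cite{GL}, this parameter is $\Lambda(E)\theta(E)$. The factor $c$ printed in Corollaries 4.5 and 4.7 there should be read as $\Lambda(E)$.

\subsection{\sl Proof of the point process convergence}

\begin{proof}[Proof of Theorem \ref{main}]
a) By Proposition \ref{cluster}, both integrals equal $\int_0^1\Psi(f_t)\,dt$. Suppose first that $f$ is Lipschitz. By \eqref{step},
$$n(L_{n,k}-L_{n,k-1})=\int_{U'_\delta}(1-e^{-f_{k/n}})\,g_{n,k}\;d(n\rho_n),$$
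which is bounded in $n,k$ by \eqref{rv}. Let $t\in\,]0,1[$ and $k=\lceil nt\rceil$. By Lemma \ref{factor}, the difference between the integrand and $L_{n,k}(1-e^{-f_t})h_t$ tends to $0$ uniformly on each ball $U_r$. Outside $U_r$ it is at most $1$ in modulus, and $n\rho_n(U'_r)\to r^{-\alpha}$. So the integral of this difference tends to $0$. As $(1-e^{-f_t})h_t$ is bounded and continuous, \eqref{rv} and \eqref{Psi} give
$$n(L_{n,k}-L_{n,k-1})=\Psi(f_t)\,L_{n,k}+o(1).$$
Lemma \ref{ode} yields $L_{n,0}\to\exp(-\int_0^1\Psi(f_t)\,dt)$. Finally $\E_\nu e^{-N_n(f)}=\int g_{n,0}(x/u_n)\,d\nu(x)$, and by \eqref{close} this differs from $L_{n,0}$ by at most $\int w(|x|/u_n)\,d\nu(x)+\eta_n$, which tends to $0$.

For general $f$, use the bounded Lipschitz functions
$$f_p^-(z)=\inf_{z'}\,(f(z')+p|z-z'|),\qquad f_p^+(z)=\sup_{z'}\,(f(z')-p|z-z'|).$$
They satisfy $0\le f_p^-\le f\le f_p^+$ and vanish on $[0,1]\times U_{\delta/2}$ for large $p$. As $p\to\infty$ they tend to $f$ at its continuity points. For almost every $(t,v,\omega)$, all the $(t,S_jv)$ are continuity points of $f$, because $\Lambda_0$ is $Q$-invariant. Also only finitely many $S_jv$ lie in $U'_{\delta/2}$. Dominated convergence in \eqref{Psi} then gives $\int_0^1\Psi(f_p^\pm(t,\cdot))\,dt\to\int_0^1\Psi(f_t)\,dt$. Since $\E_\nu e^{-N_n(f)}$ is monotone in $f$, a) follows.

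b) We use two standard facts \cite[Chapter 3]{R}. A sequence of point processes is tight if its values on each continuous compactly supported $f\ge0$ are tight. The Laplace functional on such $f$ determines the law.

For such $f$ and $s>0$, a) gives $\E_\nu e^{-sN_n(f)}\to\exp(-\int_0^1\Psi(sf_t)\,dt)$. The limit tends to $1$ as $s\to0$, since $\Psi(sf_t)\le s\Lambda_0(f_t)$. So $N_n(f)$ is tight, and hence so is $N_n$. By a), all limit points of $N_n$ have the stated Laplace functional, so $N_n$ converges. The pairs $(T_i^\delta,(Z_{ij})_j)$ form a Poisson process with intensity $\theta\delta^{-\alpha}dt\otimes\mathrm{law}(Z)$. By the exponential formula for Poisson processes, the second expression in a) is minus the logarithm of the Laplace functional of the double sum in b). This identifies the restriction of $N$.
\end{proof}

\subsection{\sl Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{proj}]
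For the first assertion take $f$ independent of $t$. For the second take $f(t,v)=\chi(t)1_{U'_1}(v)$, with $\chi\ge0$ continuous. The limiting exponent is $\theta\int_0^1\E(1-e^{-\chi(t)C(U'_1)})\,dt$, that of a compound Poisson process with jumps distributed as $C(U'_1)$. In \eqref{first}, let $\psi$ indicate that $0\in I$ and $I$ has exactly $k$ nonnegative elements. Then $\widetilde\psi=1_{\{\#I\ge k\}}$ a.e., so $\zeta_k=\theta\,\PP\{C(U'_1)\ge k\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frechet}]
Put $W_n=N_n([0,1]\times E)$. Then $0\le\E_\nu e^{-sW_n}-\PP_\nu\{W_n=0\}\le e^{-s}$, and $\Psi(s1_E)\to\capa(E)$ as $s\to\infty$. So Theorem \ref{main} a) gives
\begin{equation}\label{void}
\PP_\nu\{X_k\notin u_nE\text{ for }1\le k\le n\}\to e^{-\capa(E)} .
\end{equation}
By homogeneity $\capa(rE)=r^{-\alpha}\capa(E)$. Taking $E=U'_r$ gives Fr\'echet's law.

Fix $z>0$ and put $\beta=(\alpha^{-1}cz)^{1/\alpha}$. It suffices to let $r\to\infty$ along sequences $r_p$ for which $n_p=\lfloor zr_p^\alpha\rfloor$ is strictly increasing. We may then choose $(u_n)$ with $u_{n_p}=\beta r_p$. Applying \eqref{void} to $\beta^{-1}E$ gives $\PP_\nu\{H_{r_p}>zr_p^\alpha\}\to\exp(-\beta^\alpha\capa(E))$, as required.
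\end{proof}

\section{Stable limits for the partial sums}

Let $0<\alpha<2$. Put $d_n=0$, $n\int_{U_{u_n}}x\,d\rho(x)$ or $n\int x\,d\rho(x)$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For $\xi\in V$ let $a_n(\xi)=\int e^{i\langle\xi,v\rangle}d\rho_n(v)$. By \eqref{rv} and the classical limit theorem for independent summands \cite{Rv},
\begin{equation}\label{iid}
a_n(\xi)^n\,e^{-i\langle\xi,d_n\rangle/u_n}\to\Phi_0(\xi)\ne0,
\end{equation}
where $\Phi_0$ is the characteristic function of an $\alpha$-stable law with L\'evy measure $\Lambda_0$.

The convergence below was obtained by spectral methods in \cite{GL08,GGL} and again in \cite[Theorem 5.6]{GL}. Non-degeneracy of the limit is proved in \cite{GL08,GGL} and is not reproved here.

\begin{thm}
Under $\PP_\rho$, the sequence $u_n^{-1}(X_1+\dots+X_n-d_n)$ converges in law to the $\alpha$-stable law with characteristic function $\Phi_0e^\kappa$, where
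$$\kappa(\xi)=\int\big(e^{i\langle\xi,v\rangle}-1\big)\big(\E\,e^{i\langle\xi,\sum_{j\ge1}S_jv\rangle}-1\big)\,d\Lambda_0(v).$$
\end{thm}

\begin{proof}
Fix $\xi$ and apply Section 3 to $f(t,v)=-i\langle\xi,v\rangle$. Then $h_t=h$ does not depend on $t$, and $\kappa=\int(e^{-f}-1)(h-1)\,d\Lambda_0$. By \eqref{step},
$$\Delta_{n,k}:=n(L_{n,k-1}-a_nL_{n,k})=\int(e^{-f}-1)(g_{n,k}-L_{n,k})\,d(n\rho_n).$$
Choose $s$ with $\alpha/2<s<\min(1,\alpha)$. Since $\E R^s$ and $\int|x|^sd\rho(x)$ are finite, we have $w(r)=O(r^s)$ and $n\eta_n^2=O(n^{1-2s/\alpha})\to0$. By \eqref{close} the integrand has modulus at most $w(|v|)^2+\eta_nw(|v|)$. Also $n\rho_n(U'_r)=O(r^{-\alpha})$ uniformly in $n$ and $r>0$. Hence $U_\delta$ contributes at most $O(\delta^{2s-\alpha})+n\eta_n^2$ to $\Delta_{n,k}$. In the same way it contributes $O(\delta^{2s-\alpha})$ to $\kappa$. On $U'_\delta$ we use Lemma \ref{factor} and \eqref{rv} as in the proof of Theorem \ref{main}, and then let $\delta\to0$. It follows that $\Delta_{n,k}$ is bounded and that $\Delta_{n,k}-\kappa L_{n,k}\to0$ when $k/n\to t<1$.

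We have $a_n\to1$, $|a_n|\le1$ and $|a_n|^n\to|\Phi_0(\xi)|>0$. So for large $n$ the numbers $M_{n,k}=a_n^{k-n}L_{n,k}$ satisfy
$$n(M_{n,k}-M_{n,k-1})=-a_n^{k-1-n}\Delta_{n,k},$$
which is bounded and equals $-\kappa M_{n,k}+o(1)$ when $k/n\to t<1$. Lemma \ref{ode} gives $a_n^{-n}L_{n,0}\to e^\kappa$. As $L_{n,0}$ is the characteristic function of $u_n^{-1}(X_1+\dots+X_n)$ at $\xi$, \eqref{iid} gives the limit $\Phi_0e^\kappa$.

Finally, $|\kappa(\xi)|$ is at most a constant times $\int\min(1,|\xi||v|)^{2s}d\Lambda_0(v)=O(|\xi|^\alpha)$. So the limit is continuous at $0$, and L\'evy's theorem gives convergence in law. The limit law is $\alpha$-stable because $\kappa(r\xi)=r^\alpha\kappa(\xi)$ for $r>0$.
\end{proof}

\end{document}
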